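\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\Kn}{\mathcal{K}^n}
\newcommand{\Kp}{\mathcal{K}^n_+}
\newcommand{\fconvf}{{\mathrm{Conv}(\R^n;\R)}}
\newcommand{\fconvi}{{\mathrm{Conv}^\infty(\R^n;\R)}}
\newcommand{\fconvs}{{\mathrm{Conv}_{\mathrm{sc}}(\R^n)}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\RMA}{\mathrm{RMA}}
\newcommand{\oz}{\operatorname{z}}
\newcommand{\oV}{\operatorname{V}}
\newcommand{\ot}{\operatorname{t}}
\newcommand{\om}{\operatorname{m}}
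\newcommand{\oI}{\operatorname{I}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\SOn}{\operatorname{SO}(n)}
\newcommand{\On}{\operatorname{O}(n)}
\newcommand{\Gr}{\operatorname{G}(n,j)}
\newcommand{\Hess}{{\operatorname{D}}^2}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\title{The Equivariant Hadwiger Theorem on Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuous, polynomial, equivariant valuations on convex functions are completely classified for every compact group of orthogonal transformations that is transitive on the sphere and for every finite-dimensional representation. Each such valuation is the sum of a valuation of the subdifferential at the origin and an absolutely convergent integral of Monge--Amp\`ere type. The density of the integral is an arbitrary compactly supported, continuous curve in a finite-dimensional space, subject to a single initial condition. The scalar, vectorial, and unitary Hadwiger theorems on convex functions treat special cases of this problem. Explicit classifications follow for symmetric tensors of every rank and for translation covariant vectors.
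\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\label{se:introduction}

\paragraph{Valuations on Convex Bodies}
Throughout, let $n\geq 2$ and let $\Kn$ be the space of convex bodies in $\Rn$ with the Hausdorff metric. A map $\varphi$ from $\Kn$ to a vector space is a \textit{valuation} if $\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$ whenever $K\cup L$ is convex. Hadwiger \cite{hadwiger} proved that the intrinsic volumes span the continuous, rigid motion invariant valuations, and Hadwiger and Schneider \cite{hadwiger_schneider} found the corresponding result for vectors. These theorems were later extended in three directions. Alesker allowed polynomial behavior under translations \cite{alesker_annals,alesker_tensor}, and he showed that the space of invariant valuations stays finite-dimensional if $\SOn$ is replaced by a compact group that is transitive on the unit sphere $\sn$ \cite{alesker_adv}. Alesker, Bernig, and Schuster \cite{abs} allowed values in any representation of $\SOn$. In this article we carry out all three extensions at once for valuations on convex functions.

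\paragraph{Valuations on Convex Functions}
Let $\fconvf$ be the space of convex functions $v\colon\Rn\to\R$ with the topology of locally uniform convergence. A map $\oz$ on this space is a \textit{valuation} if
\[
\oz(v\vee w)+\oz(v\wedge w)=\oz(v)+\oz(w)
\]
whenever the pointwise minimum $v\wedge w$ is convex. Write $\ell_{y,t}=\langle y,\cdot\rangle+t$. We call $\oz$ \textit{polynomial of degree at most $d$} if $(y,t)\mapsto\oz(v+\ell_{y,t})$ is a polynomial of degree at most $d$ for every $v$ (cf.\ \cite{knoerr_ulivelli}). For $d=0$ one says that $\oz$ is \textit{dually epi-translation invariant}.

Let $G\subseteq\On$ be a closed subgroup that acts transitively on $\sn$, and let $W$ be a finite-dimensional real representation of $G$. A map $\oz\colon\fconvf\to W$ is \textit{equivariant} if $\oz(v\circ\vartheta^{-1})=\vartheta\oz(v)$ for all $v$ and all $\vartheta\in G$. Our subject is the space
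\[
\cV_d(W)=\{\text{continuous, equivariant, $W$-valued valuations, polynomial of degree at most } d\}.
\]

Two known cases involve the following classes of continuous functions $\zeta$ on $(0,\infty)$ with bounded support. For $j<n$, the class $D_j^n$ is defined by the conditions that $s^{n-j}\zeta(s)\to0$ and that $\int_s^\infty r^{n-j-1}\zeta(r)\d r$ converges as $s\to0^+$. The class $D_n^n$ is defined by the convergence of $\zeta(s)$, and $T_j^n$ by the condition $s^{n-j+1}\zeta(s)\to0$. We write $[A]_j$ for the $j$th elementary symmetric function of the eigenvalues of a symmetric matrix $A$.

\begin{theorem}[Colesanti--Ludwig--Mussnig \cite{clm1}, Mouamine--Mussnig \cite{mm2}]
\label{thm:known}
Let $G=\SOn$ if $n\geq3$ and $G=\operatorname{O}(2)$ if $n=2$. For $j\in\{1,\ldots,n\}$, $\zeta\in D_j^n$, and $\xi\in T_j^n$, the integrals
\[
\oV^*_{j,\zeta}(v)=\int_{\Rn}\zeta(|x|)[\Hess v(x)]_j\d x,\qquad
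\ot^*_{j,\xi}(v)=\int_{\Rn}\xi(|x|)\,x\,[\Hess v(x)]_j\d x
\]
extend from convex functions of class $C^2$ to elements of $\cV_0(\R)$ and $\cV_0(\Rn)$. Every element of these spaces can be written uniquely as $c+\sum_{j=1}^n\oV^*_{j,\zeta_j}$ with $c\in\R$ and as $\sum_{j=1}^n\ot^*_{j,\xi_j}$, respectively.
\end{theorem}

Knoerr determined $\cV_0(\R)$ for the unitary group \cite{knoerr_unitary}, as well as its part of homogeneity one for every transitive group \cite{knoerr_smooth}. Translation covariant, vector-valued valuations were classified in \cite{mm1} under an additional assumption of simplicity or of homogeneity of extremal degree. For measure-valued polynomial functionals, see \cite{knoerr_local}. We are not aware of a complete description of $\cV_d(W)$ in any essentially different case, for instance for matrices or for $d=1$. The known proofs treat one group and one representation at a time, each with its own classes of singular densities and its own integral transforms.

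\paragraph{Radial Densities}
A uniform answer becomes possible if one uses only those minors of the Hessian that contain the radial direction. For a symmetric matrix $A$ and a subspace $E$ in the Grassmannian $\Gr$, let $\det(A|_E)$ be the determinant of the quadratic form $A$ restricted to $E$. For $u\in\sn$ set
\[
M_j(u)=\operatorname{span}\{A\mapsto\det(A|_E): u\in E\in\Gr\},\qquad M(u)=M_1(u)\oplus\cdots\oplus M_n(u).
\]
Let $\cA_d(W)$ be the space of $W$-valued functions $a(u,y,t;A)$ that are polynomials of degree at most $d$ in $(y,t)\in\Rn\times\R$, belong to $M(u)\otimes W$ as functions of $A$, and satisfy
\[
a(\vartheta u,\vartheta y,t;\vartheta A\vartheta^{-1})=\vartheta a(u,y,t;A),\qquad\vartheta\in G.
\]
By transitivity, $a$ is smooth and is determined by its values at a single $u$. Hence $\cA_d(W)$ has finite dimension. For example, $\cA_0(W)$ is the space of vectors in $M(u)\otimes W$ that are fixed by the stabilizer of $u$. Our densities are the elements of
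\[
\cC_d(W)=C_c\big([0,\infty);\cA_d(W)\big).
\]
For $\alpha\in\cC_d(W)$ and $v\in\fconvf$ of class $C^2$ outside the origin $o$, put
\begin{equation}
\label{eq:theta}
\Theta_\alpha(v)=\int_{\Rn\setminus\{o\}}\alpha(|x|)\Big(\frac{x}{|x|},\nabla v(x),v(x)-\langle x,\nabla v(x)\rangle;\,|x|\,\Hess v(x)\Big)\frac{\dd x}{|x|^n}.
\end{equation}
In Section~\ref{se:rma} we define $\Theta_\alpha(v)$ for every $v\in\fconvf$, as an absolutely convergent integral over the part of the graph of the subdifferential $\partial v$ that lies above $\Rn\setminus\{o\}$.

In general $\Theta_\alpha$ is not continuous, since mass can move into the origin. The missing term is a valuation on convex bodies. Let $\cB_d(W)$ be the space of continuous maps $\varphi\colon\Kn\times\R\to W$ such that each $\varphi(\cdot,t)$ is a valuation, $\varphi(\vartheta K,t)=\vartheta\varphi(K,t)$ for $\vartheta\in G$, and each map $(y,t)\mapsto\varphi(K+y,t)$ is a polynomial of degree at most $d$. When $d=0$ we omit the variables $y$ and $t$. Let $\Kp$ be the class of bodies $K$ whose support function $h_K$ is smooth outside $o$ with $\Hess h_K(u)$ positive definite on $u^\perp$. For $a\in\cA_d(W)$ and $K\in\Kp$ write
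\[
a_{K,t}(u)=a\big(u,\nabla h_K(u),t;\,u\otimes u+\Hess h_K(u)\big).
\]
We call $a$ the \textit{first variation} of $\varphi$, and write $a=\delta\varphi$, if
\begin{equation}
\label{eq:first_variation}
\frac{\dd}{\dd\varepsilon}\Big|_{\varepsilon=0^+}\varphi(K+\varepsilon L,t)=\int_{\sn}h_L(u)\,a_{K,t}(u)\d u
\end{equation}
for all $t\in\R$ and all $K,L\in\Kp$ with $o\in\operatorname{int}L$. There is at most one such $a$ (Lemma~\ref{le:determined}). For $d=0$, the measures $a_K(u)\d u$ are smooth area measures in the sense of Wannerer \cite{wannerer}. See \cite{bernig_fu,wannerer} for first variations of valuations and \cite{knoerr_area} for recent work on area measures.

\paragraph{Main Results}
We begin with existence.

\begin{thmmain}
\label{thm:existence}
Every $\varphi\in\cB_d(W)$ has a first variation $\delta\varphi\in\cA_d(W)$. For $\varphi\in\cB_d(W)$ and $\alpha\in\cC_d(W)$, the map
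\[
v\mapsto\varphi(\partial v(o),v(o))+\Theta_\alpha(v)
\]
belongs to $\cV_d(W)$, if and only if $\alpha(0)=\delta\varphi$.
\end{thmmain}

Our main result says that there are no other valuations.

\begin{thmmain}
\label{thm:class}
Let $G\subseteq\On$ be closed and transitive on $\sn$, let $W$ be a finite-dimensional representation of $G$, and let $d\geq0$. A map $\oz\colon\fconvf\to W$ is a continuous, equivariant valuation that is polynomial of degree at most $d$, if and only if there are $\varphi\in\cB_d(W)$ and $\alpha\in\cC_d(W)$ with $\alpha(0)=\delta\varphi$ such that
\begin{equation}
\label{eq:main}
\oz(v)=\varphi(\partial v(o),v(o))+\Theta_\alpha(v)
\end{equation}
for every $v\in\fconvf$. The pair $(\varphi,\alpha)$ is unique.
\end{thmmain}

The space $\cB_d(W)$ has finite dimension. Thus $\cV_d(W)$ is parametrized by finitely many constants together with $\dim\cA_d(W)$ functions in $C_c([0,\infty))$. In a suitable basis, $\dim\delta(\cB_d(W))$ of these functions are arbitrary and the others vanish at $0$. Transitivity cannot be weakened: for every other closed subgroup of $\On$, a representation with continuous densities already fails for $W=\R$ and $d=0$ (Remark~\ref{re:transitive}).

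\paragraph{Tensors and Moments}
We make two cases explicit. Every space of symmetric tensors is a direct sum of spaces $\cH_p$ of traceless symmetric tensors of rank $p$, and the ranks $0$ and $1$ are covered by Theorem~\ref{thm:known}. Let $Y_p(u)\in\cH_p$ be the traceless part of $u^{\otimes p}$, and let $h_p(x)=|x|\,Y_p(x/|x|)$. The coordinates of $h_p$ are differences of support functions, so $h_p$ may be used as an entry of the mixed Monge--Amp\`ere measure $\MA(v_1,\ldots,v_n;\cdot)$. With $B^n$ the unit ball and $[j]$ indicating $j$ repetitions, set $\MA_j(v;\cdot)=\MA(v[j],h_{B^n}[n-j];\cdot)$.

\begin{thmmain}
\label{thm:tensor}
Let $p\geq2$, and let $G=\SOn$ if $n\geq4$ and $G=\On$ if $n\in\{2,3\}$. A map $\oz\colon\fconvf\to\cH_p$ is a continuous, dually epi-translation invariant, equivariant valuation, if and only if
\[
\oz(v)=\sum_{j=2}^n\int_{\Rn}\beta_j(|x|)\,Y_p\Big(\frac{x}{|x|}\Big)\d\MA_j(v;x)+\sum_{j=1}^{n-1}\int_{\Rn}\gamma_j(|x|)\d\MA(v[j],h_p,h_{B^n}[n-j-1];x)
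\]
for every $v\in\fconvf$, where $\beta_j,\gamma_j\in C_c([0,\infty))$ and $\beta_j(0)=0$. These functions are unique.
\end{thmmain}

Following \cite{mm1}, a map $\oz\colon\fconvf\to\Rn$ is \textit{dually translation covariant and vertically translation invariant} if $\oz(v+\ell_{y,t})=\oz(v)+\oz^0(v)\,y$ for some real-valued map $\oz^0$. An example is $\om_0^*(v)=\kappa_n^{-1}\int_{\sn}v(u)\,u\d u$, where $\kappa_n$ is the volume of $B^n$. The next result is the functional Hadwiger--Schneider theorem. For densities in $C_c([0,\infty))$, the \textit{functional intrinsic moments} that occur in it were introduced in \cite{mm1}.

\begin{thmmain}
\label{thm:moments}
Let $G$ be as in Theorem~\ref{thm:known}. For $j\in\{1,\ldots,n\}$ and $\zeta\in D_j^n$, the integral
\[
\om^*_{j,\zeta}(v)=\int_{\Rn}\zeta(|x|)\,\nabla v(x)\,[\Hess v(x)]_j\d x
\]
extends from smooth convex functions to a continuous valuation on $\fconvf$. A map $\oz\colon\fconvf\to\Rn$ is a continuous, dually translation covariant, vertically translation invariant, equivariant valuation, if and only if
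\[
\oz=c\om_0^*+\sum_{j=1}^n\om^*_{j,\zeta_j}+\sum_{j=1}^n\ot^*_{j,\xi_j}
\]
with $c\in\R$, $\zeta_j\in D_j^n$, and $\xi_j\in T_j^n$. These data are unique.
\end{thmmain}

As in \cite{clm4,knoerr_singular,knoerr_unitary,mm2}, we approximate by smooth valuations, using theorems of Knoerr \cite{knoerr_smooth,knoerr_support}. Three steps replace the case-by-case computations of those articles. An integration by parts in polar coordinates brings every smooth valuation into radial form. It is a general version of the passage from Hessian measures to the measures $\MA_j$ in \cite{clm3,mm2}. A dilation argument then identifies the contribution of the origin. Finally, one family of test functions bounds the density in terms of the valuation, uniformly up to the origin and for all $G$ and $W$. The reduction to $d=0$ by means of leading terms follows Alesker's approach for convex bodies \cite{alesker_annals}. It is available here because $W$ is arbitrary.

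\paragraph{Overview of This Article}
Section~\ref{se:dual} translates the classification to super-coercive functions, and Section~\ref{se:prelim} contains the tools we need. Valuations with radial densities are constructed in Section~\ref{se:existence} and evaluated on non-smooth functions in Section~\ref{se:further}. Theorems~\ref{thm:existence} and~\ref{thm:class} are proved in Section~\ref{se:char}, and Theorems~\ref{thm:tensor} and~\ref{thm:moments} in Section~\ref{se:explicit}.

\section{Dual Results}
\label{se:dual}
Convex conjugation $w\mapsto w^*$ is a homeomorphism from the space $\fconvs$ of proper, lower semicontinuous, super-coercive convex functions, equipped with epi-convergence, onto $\fconvf$. It commutes with $\On$, preserves the valuation property, and turns translations of epi-graphs into additions of affine functions (see \cite[Section 2]{mm2}). Since $\partial w^*(o)=\operatorname{argmin}w$ and $w^*(o)=-\min w$, Theorem~\ref{thm:class} takes the following form.

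\begin{theorem}
A map $\oz\colon\fconvs\to W$ is a continuous, equivariant valuation that is polynomial of degree at most $d$ under translations of epi-graphs, if and only if
\[
\oz(w)=\varphi(\operatorname{argmin}w,-\min w)+\Theta_\alpha(w^*)
\]
for every $w\in\fconvs$, with unique $\varphi\in\cB_d(W)$ and $\alpha\in\cC_d(W)$ such that $\alpha(0)=\delta\varphi$.
\end{theorem}

\section{Preliminaries}
\label{se:prelim}
We write $\fconvi$ for the dense set of smooth functions in $\fconvf$ and $\Pi_E$ for the orthogonal projection onto a subspace $E$. The space $W$ carries a $G$-invariant norm. Constants denoted by $c$ in estimates depend only on $n$, $d$, and $W$. Note that a convergent sequence in $\fconvf$ has a common Lipschitz constant on each ball.

\subsection{Radial Minors}
Let $M$ be the space of functions on symmetric $n\times n$ matrices that is spanned by the constant $1$ and all minors. We equip it with an $\On$-invariant inner product.

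\begin{lemma}
\label{le:minors}
Let $u\in\sn$ and $P\in M(u)$.
\begin{enumerate}
\item[(a)] If $b_1=c_1=u$, then $A\mapsto\det(\langle Ab_i,c_k\rangle)_{i,k=1}^j$ belongs to $M_j(u)$.
\item[(b)] If $Cu=o$, then $P(C+\varepsilon A)=\varepsilon\langle Au,u\rangle P(u\otimes u+C)+O(\varepsilon^2)$. In particular, $P(C)=0$.
\item[(c)] $P$ is determined by the values $P(u\otimes u+C)$ with $Cu=o$. If $P\in M_j(u)$, then it is determined by the values $P(\Pi_E)$ with $u\in E\in\Gr$.
\item[(d)] If $A$ is positive semidefinite, then $|P(A)|\leq c\,\|P\|\det(A+\Pi_{u^\perp})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_E$ be a unit simple $j$-vector that represents $E$. Let $A_u$ be the restriction of the bilinear form $\Lambda^jA$ to $\Lambda_u=u\wedge\Lambda^{j-1}\Rn$. Then $\det(A|_E)=A_u(w_E,w_E)$ whenever $u\in E$.

(a) Diagonalizing $A$ shows that $\Lambda^jA$ is a combination of tensors $w\otimes w$ with $w$ simple. The projection of $w$ onto $\Lambda_u$ is $u\wedge\iota_uw$, which is again simple. Hence $A_u$ lies in $U=\operatorname{span}\{w_E\otimes w_E:u\in E\}$. The determinant in (a) is a linear functional of $A_u$, and every linear functional on $U$ is a combination of inner products with the tensors $w_E\otimes w_E$.

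(b) For $P=\det(\cdot|_E)$, expand the determinant in an orthonormal basis of $E$ that starts with $u$.

(c) If $\lambda=\langle Au,u\rangle\neq0$, then the Schur complement $C=A-\lambda^{-1}Au\otimes Au$ satisfies $Cu=o$ and $P(A)=\lambda P(u\otimes u+C)$. This gives the first claim. Now write $C=\sum_{i=2}^n\lambda_i\,b_i\otimes b_i$ with an orthonormal basis $b_2,\ldots,b_n$ of $u^\perp$. For $P\in M_j(u)$, the Cauchy--Binet formula gives
\[
P(u\otimes u+C)=\sum_{|I|=j-1}P(\Pi_{E_I})\prod_{i\in I}\lambda_i,\qquad E_I=\operatorname{span}\{u,b_i:i\in I\}.
\]

(d) The form $A_u$ is positive semidefinite, so $0\leq\det(A|_E)\leq\operatorname{tr}A_u$. This trace is the coefficient of $\lambda^{n-j}$ in $\det(A+\lambda\Pi_{u^\perp})$, and all coefficients of this polynomial are non-negative. The claim follows by expanding $P$ in a basis consisting of functions $\det(\cdot|_E)$. By invariance, the constant does not depend on $u$.
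\end{proof}

\begin{lemma}
\label{le:determined}
If $a\in\cA_d(W)$ satisfies $a_{K,t}=0$ for all $K\in\Kp$ and $t\in\R$, then $a=0$. For $d=0$ it suffices to consider $K\subseteq B^n$. In particular, first variations are unique.
\end{lemma}
\begin{proof}
Let $Cu=o$ and let $C$ be positive definite on $u^\perp$. The ellipsoid $K$ given by $h_K(x)^2=\langle(u\otimes u+C)x,x\rangle$ has $\Hess h_K(u)=C$, and it lies in $B^n$ when $C$ is small. Translating $K$ makes $\nabla h_K(u)$ arbitrary. Now use Lemma~\ref{le:minors}(c). For the last claim, note that every smooth function on $\sn$ is a difference of two functions $h_L$ as in \eqref{eq:first_variation}.
\end{proof}

\subsection{Integration over Subdifferentials}
For $v\in\fconvf$ and $\xi\in\Rn$, let $x_v(\xi)$ be the minimizer of $v+\frac12|\cdot-\xi|^2$, and set
\[
y_v(\xi)=\xi-x_v(\xi),\qquad\Gamma_v=\big(x_v,\,y_v,\,v\circ x_v-\langle x_v,y_v\rangle\big).
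\]
The maps $x_v$ and $y_v$ are $1$-Lipschitz, and $(x_v,y_v)$ is Minty's parametrization of the graph of $\partial v$. Let $\tau$ be a $W$-valued $n$-form in the differentials $\dd x_i,\dd y_i$, whose coefficients are continuous functions of $(x,y,t)$ that vanish for $|x|\geq R$, for some $R$. Define
\[
\oI_\tau(v)=\int_{\Rn}\Gamma_v^*\tau.
\]
If $v$ is of class $C^2$, the substitution $\xi=x+\nabla v(x)$ turns this into the integral of the pullback of $\tau$ under $x\mapsto(x,\nabla v(x),v(x)-\langle x,\nabla v(x)\rangle)$. The next lemma is essentially known (see \cite{fu,alberti_ambrosio,knoerr_smooth}). We include a proof of the version we use.

\begin{lemma}
\label{le:graph}
The map $\oI_\tau$ is a continuous valuation on $\fconvf$.
\end{lemma}
\begin{proof}
Let $v_k\to v$, with common Lipschitz constant $l$ on $(R+1)B^n$. All integrands vanish for $|\xi|>R+l$. The minimizers converge pointwise, so $\Gamma_{v_k}\to\Gamma_v$ locally uniformly. The Jacobian minors of the uniformly Lipschitz maps $(x_{v_k},y_{v_k})$ therefore converge weakly-$*$ in $L^\infty$ \cite[Chapter 8]{dacorogna}. This proves continuity.

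Suppose that $m=v_1\wedge v_2$ is convex, and fix $\xi$. Let $x=x_m(\xi)$, and assume without loss of generality that $v_1(x)\leq v_2(x)$. Then $x=x_{v_1}(\xi)$ and $\Gamma_m(\xi)=\Gamma_{v_1}(\xi)$. Let $x'=x_{v_2}(\xi)$. If $v_2(x')<v_1(x')$, then $m=v_2$ near $x'$. Convexity of $m$ then forces $x'=x$, a contradiction. Hence $v_2(x')\geq v_1(x')$, which gives $\Gamma_{v_1\vee v_2}(\xi)=\Gamma_{v_2}(\xi)$. So the unordered pairs $\{\Gamma_{v_1\wedge v_2},\Gamma_{v_1\vee v_2}\}$ and $\{\Gamma_{v_1},\Gamma_{v_2}\}$ agree at every point. Two locally Lipschitz maps have the same derivative almost everywhere on the set where they agree, and the valuation property follows.
\end{proof}

The group $G$ acts by $(x,y,t)\mapsto(\vartheta x,\vartheta y,t)$. We call a $W$-valued form $\tau$ \textit{equivariant} if $\vartheta^*\tau=\det(\vartheta)\,\vartheta\tau$ for $\vartheta\in G$. On smooth functions, and hence everywhere,
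\begin{equation}
\label{eq:action}
\vartheta\oI_\tau(v\circ\vartheta)=\oI_{\tau'}(v)\quad\text{with}\quad\tau'=\det(\vartheta)\,\vartheta(\vartheta^{-1})^*\tau.
\end{equation}
Let $\cE_d(W)\subseteq\cV_d(W)$ consist of the valuations $\oI_\tau$ for which $\tau$ is smooth and equivariant and its coefficients are polynomials of degree at most $d$ in $(y,t)$.

\subsection{Approximation}
We rely on two density theorems. A valuation is \textit{supported in $RB^n$} if it takes the same value on any two functions that agree on a neighborhood of $RB^n$. The first theorem combines \cite[Theorem 1 and Section 5.1]{knoerr_smooth} with \cite[Propositions 1.2 and 6.3]{knoerr_support}. The integral over the differential cycle that is used there equals $\oI_\tau$, since both are continuous and they agree on $\fconvi$.

\begin{theorem}[Knoerr]
\label{thm:knoerr}
Every continuous, dually epi-translation invariant valuation $\fconvf\to W$ is the limit, uniformly on compact subsets, of a sequence $\oI_{\tau_k}$ in which the coefficients of each $\tau_k$ are smooth, compactly supported functions of $x$ alone. All members of such a sequence are supported in a common ball.
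\end{theorem}

\begin{theorem}[Alesker \cite{alesker_gafa}]
\label{thm:alesker}
Every continuous, translation invariant valuation $\Kn\to\R$ is the limit, uniformly on bounded subsets, of a sequence of linear combinations of the valuations $K\mapsto V_n(K+L)$, $L\in\Kn$, where $V_n$ is the volume.
\end{theorem}

\section{Existence}
\label{se:existence}

\subsection{The Radial Monge--Amp\`ere Measure}
\label{se:rma}
Choose a linear map $P\mapsto\tau_P$ from $M$ to the constant $n$-forms on $\Rn\times\Rn$ such that $\tau_P$ pulls back to $P(A)\d x$ under $x\mapsto(x,Ax)$. Let $\pi_u\colon M\to M(u)$ be the orthogonal projection, which depends continuously on $u$. For $P\in M$ and $x\neq o$ define $P_x\in M$ by
\[
P_x(A)=|x|^{-n}(\pi_{x/|x|}P)(|x|A).
\]
Pull the form $\tau_{P_x}$ back to the open set $\{x_v\neq o\}$ by $(x_v,y_v)$, regard the result as a signed measure, and push it forward by the same map. This construction is linear in $P$. It therefore defines a Radon measure $\RMA(v;\cdot)$ on $(\Rn\setminus\{o\})\times\Rn$ with values in the dual space $M^*$, which is concentrated on the graph of $\partial v$. By Lemma~\ref{le:graph}, its integrals against compactly supported, continuous functions depend continuously on $v$.

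\begin{lemma}
\label{le:mass}
If $v\in\fconvf$ is $l$-Lipschitz on $(R+1)B^n$, then the total variation of $\RMA(v;\cdot)$ on $\{0<|x|<R\}$ is at most $c\,(1+l)^n$.
\end{lemma}
\begin{proof}
Total variation on an open set is lower semicontinuous under vague convergence. By mollification, we may thus assume that $v$ is smooth and $l$-Lipschitz on $RB^n$. Since $\Hess h_{B^n}(x)=|x|^{-1}\Pi_{x^\perp}$, Lemma~\ref{le:minors}(d) gives
\[
|P_x(\Hess v(x))|\leq c\,\|P\|\det\Hess(v+h_{B^n})(x).
\]
The integral of this determinant over $\{0<|x|<R\}$ is the volume of the image of that set under the gradient of $v+h_{B^n}$. It is at most $\kappa_n(1+l)^n$.
\end{proof}

For $\alpha\in\cC_d(W)$ and every $v\in\fconvf$ we can now define
\[
\Theta_\alpha(v)=\int_{(\Rn\setminus\{o\})\times\Rn}\alpha(|x|)\Big(\frac{x}{|x|},y,v(x)-\langle x,y\rangle;\,\cdot\,\Big)\d\RMA(v;(x,y)).
\]
The integrand takes values in $M\otimes W$ and is bounded on the graph of $\partial v$. So the integral converges absolutely. It agrees with \eqref{eq:theta} if $v$ is of class $C^2$ outside $o$. We will use that, in the situation of Lemma~\ref{le:mass},
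\begin{equation}
\label{eq:t_bound}
|y|\leq l\quad\text{and}\quad|v(x)-\langle x,y\rangle-v(o)|\leq2l|x|\qquad\text{for }|x|\leq R,\ y\in\partial v(x).
\end{equation}

\begin{proposition}
\label{prop:theta}
Let $\alpha\in\cC_d(W)$. The map $\Theta_\alpha$ is continuous at every $v$ for which $\alpha(0)(\cdot,\cdot,v(o);\cdot)=0$. If $\alpha(0)=0$, then $\Theta_\alpha\in\cV_d(W)$, and $\Theta_\alpha(h_K+t)=0$ for all $K\in\Kn$ and $t\in\R$.
\end{proposition}
\begin{proof}
Let $\chi_\varepsilon\colon[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Then $\Theta_{\chi_\varepsilon\alpha}$ has the form $\oI_\tau$ and is a continuous valuation. By \eqref{eq:theta} and continuity, it belongs to $\cV_d(W)$. It converges pointwise to $\Theta_\alpha$ as $\varepsilon\to0^+$. Hence $\Theta_\alpha$ is an equivariant valuation that is polynomial of degree at most $d$.

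Let $v_k\to v$ with common Lipschitz constant $l$ on $2B^n$, and let $\varepsilon<1/2$. By Lemma~\ref{le:mass} and \eqref{eq:t_bound}, the values of $|\Theta_\alpha-\Theta_{\chi_\varepsilon\alpha}|$ at $v$, and at $v_k$ for large $k$, are at most
\[
c\,(1+l)^n\sup\big\{\|\alpha(s)(u,y,t;\cdot)\|:s\leq2\varepsilon,\ u\in\sn,\ |y|\leq l,\ |t-v(o)|\leq(4l+1)\varepsilon\big\}.
\]
Under the assumption on $v$, this tends to $0$ with $\varepsilon$, which proves continuity at $v$. Finally, for $K\in\Kp$ the integrand in \eqref{eq:theta} vanishes at $h_K+t$ by Lemma~\ref{le:minors}(b), and $\Kp$ is dense in $\Kn$.
\end{proof}

We say that $\alpha\in\cC_d(W)$ is a \textit{density} of $\oz\in\cV_d(W)$ if
\begin{equation}
\label{eq:density}
\oz(v)=\oz(\ell_{\nabla v(o),v(o)})+\Theta_\alpha(v)\qquad\text{for every }v\in\fconvi.
\end{equation}
If $\alpha(0)=0$, then $\Theta_\alpha$ has the density $\alpha$.

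\subsection{Integration by Parts}
\label{se:parts}
We now show that the valuations in $\cE_d(W)$ have densities. Let $N=\sn\times\Rn$, with points $(u,y)$ and contact form $\eta=\langle u,\dd y\rangle$. Let $\Omega^k$ be the space of smooth, equivariant, $W$-valued $k$-forms on $N$ that depend on a parameter $t$ and whose coefficients are polynomials of degree at most $d$ in $(y,t)$. By transitivity, $\Omega^k$ has finite dimension. The exterior derivative $\dd_N$ on $N$, the derivative $\partial_t$, and multiplication by $\eta$ or $\dd\eta$ are linear maps between these spaces.

The form $\dd\eta$ is symplectic on the $(2n-2)$-dimensional space $\ker\eta=u^\perp\times u^\perp$. On this space, multiplication by $\dd\eta$ is therefore a bijection from $(n-2)$-forms to $n$-forms. Consequently, for $\omega\in\Omega^n$ there is a unique $(n-2)$-form $S\omega$ whose contraction with $(o,u)$ vanishes and for which
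\begin{equation}
\label{eq:lefschetz}
\omega-\dd\eta\wedge S\omega\quad\text{is a multiple of }\eta.
\end{equation}
This is the step on which Rumin's operator is based \cite{rumin}. The map $S$ is defined pointwise, commutes with $G$, and does not depend on $(y,t)$. So it maps $\Omega^n$ linearly to $\Omega^{n-2}$.

We regard a curve $r\mapsto\omega(r)\in\Omega^k$ as a form in the variables $(r,u,y,t)$. For $v\in\fconvi$ and $x\neq o$ set
\[
J_v(x)=\big(|x|,\,x/|x|,\,\nabla v(x),\,v(x)-\langle x,\nabla v(x)\rangle\big).
\]

\begin{proposition}
\label{prop:parts}
Let $\tau_0\in C_c([0,\infty);\Omega^n)$, and let $\sigma\in C_c([0,\infty);\Omega^{n-1})$ be of class $C^1$ on $(0,\infty)$. There is $\alpha\in\cC_d(W)$ such that
\[
\lim_{\varepsilon\to0^+}\int_{\{|x|\geq\varepsilon\}}J_v^*(\tau_0-\dd r\wedge\sigma')=\int_{\sn\times\{\nabla v(o)\}}\sigma(0)\big|_{t=v(o)}+\Theta_\alpha(v)
\]
for every $v\in\fconvi$. If $\tau_0(0)=0$ and $\sigma(0)=0$, then $\alpha(0)=0$.
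\end{proposition}
\begin{proof}
Write $\equiv$ for equality after pullback by every $J_v$. Differentiating the last component of $J_v$ gives $\dd t\equiv-r\eta$, and differentiating once more gives $\dd r\wedge\eta\equiv-r\d\eta$. Since $\dd\sigma=\dd r\wedge\sigma'+\dd_N\sigma+\dd t\wedge\partial_t\sigma$, we have
\[
\tau_0-\dd r\wedge\sigma'\equiv\omega-\dd\sigma,\qquad\text{where }\omega=\tau_0+\dd_N\sigma-r\eta\wedge\partial_t\sigma\in C_c([0,\infty);\Omega^n).
\]
Put $\mu=S\omega$ and
\[
\nu(r)=r\int_r^\infty\frac{\mu(s)}{s^2}\d s=\int_0^1\mu(r/\lambda)\d\lambda.
\]
The second expression shows that $\nu\in C_c([0,\infty);\Omega^{n-2})$ with $\nu(0)=\mu(0)$. The first shows that $\nu$ is of class $C^1$ on $(0,\infty)$ with $\nu-r\nu'=\mu$. Using $\eta\wedge\dd t\equiv0$, we obtain
\[
\dd(\eta\wedge\nu)\equiv\dd\eta\wedge\nu+\dd r\wedge\eta\wedge\nu'-\eta\wedge\dd_N\nu\equiv\dd\eta\wedge\mu-\eta\wedge\dd_N\nu.
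\]
Hence
\begin{equation}
\label{eq:gauge}
\tau_0-\dd r\wedge\sigma'\equiv\tilde\omega+\dd(\eta\wedge\nu-\sigma),\qquad\text{where }\tilde\omega=\omega-\dd\eta\wedge\mu+\eta\wedge\dd_N\nu.
\end{equation}
Here $\tilde\omega\in C_c([0,\infty);\Omega^n)$ is a multiple of $\eta$ by \eqref{eq:lefschetz}, and $\tilde\omega(0)=0$ if $\tau_0(0)$ and $\sigma(0)$ vanish.

With any positively oriented orthonormal basis $b_1,\ldots,b_n$, set
\[
\alpha(r)(u,y,t;A)=\tilde\omega(r)_{(u,y,t)}\big((\Pi_{u^\perp}b_1,Ab_1),\ldots,(\Pi_{u^\perp}b_n,Ab_n)\big).
\]
Choose the basis with $b_1=u$. In the corresponding coordinates, $\tilde\omega(r)_{(u,y,t)}$ is a combination of forms $\dd y_1\wedge\dd y_I\wedge\dd u_J$ with $I,J\subseteq\{2,\ldots,n\}$. Up to sign, such a form contributes the minor of $A$ with rows $\{1\}\cup I$ and columns $\{1,\ldots,n\}\setminus J$. This minor lies in $M(u)$ by Lemma~\ref{le:minors}(a). Together with the equivariance of $\tilde\omega$, this shows that $\alpha\in\cC_d(W)$. The differential of $x\mapsto(x/|x|,\nabla v(x))$ is $|x|^{-1}(\Pi_{x^\perp},|x|\,\Hess v(x))$, so $J_v^*\tilde\omega$ is the integrand in \eqref{eq:theta}.

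By Stokes' theorem, the exact term in \eqref{eq:gauge} contributes $\int_{\varepsilon\sn}J_v^*(\sigma-\eta\wedge\nu)$. As $\varepsilon\to0^+$, the maps $u\mapsto J_v(\varepsilon u)$ converge in $C^1$ to $u\mapsto(0,u,\nabla v(o),v(o))$, and $\eta$ pulls back to zero under this limit. This gives the stated boundary term.
\end{proof}

\begin{proposition}
\label{prop:elementary}
Every valuation in $\cE_d(W)$ has a density.
\end{proposition}
\begin{proof}
Let $\tau$ be a form as in the definition of $\cE_d(W)$. The substitution $x=ru$ turns it into $\tau_0+\dd r\wedge\tau_1$ with $\tau_0\in C_c([0,\infty);\Omega^n)$ and $\tau_1\in C_c([0,\infty);\Omega^{n-1})$. Apply Proposition~\ref{prop:parts} with $\sigma(r)=\int_r^\infty\tau_1(s)\d s$. The boundary term depends only on $\nabla v(o)$ and $v(o)$. Since $\Theta_\alpha$ vanishes on affine functions, it equals $\oI_\tau(\ell_{\nabla v(o),v(o)})$.
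\end{proof}

\section{Further Representations}
\label{se:further}

\subsection{The Contribution of the Origin}
If $K\cup L$ is convex, then $h_{K\cup L}=h_K\vee h_L$ and $h_{K\cap L}=h_K\wedge h_L$. Every $\oz\in\cV_d(W)$ thus has a \textit{restriction} $\varphi_{\oz}\in\cB_d(W)$, given by $\varphi_{\oz}(K,t)=\oz(h_K+t)$.

\begin{proposition}
\label{prop:origin}
If $\alpha$ is a density of $\oz\in\cV_d(W)$, then
\[
\oz(v)=\varphi_{\oz}(\partial v(o),v(o))+\Theta_\alpha(v)\qquad\text{for every }v\in\fconvf.
\]
\end{proposition}
\begin{proof}
Fix $t_0\in\R$ and consider functions $v$ with $v(o)=t_0$. For $\lambda\in(0,1)$ put
\[
v_\lambda(x)=t_0+\frac{v(\lambda x)-t_0}{\lambda},\qquad\alpha_\lambda(s)(u,y,t;A)=\alpha\Big(\frac s\lambda\Big)\Big(u,y,t_0+\frac{t-t_0}{\lambda};A\Big).
\]
If $v$ is smooth, then a substitution in \eqref{eq:theta} gives $\Theta_\alpha(v_\lambda)=\Theta_{\alpha_\lambda}(v)$. Moreover, $v$ and $v_\lambda$ have the same value and gradient at $o$. So \eqref{eq:density} yields
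\begin{equation}
\label{eq:dilation}
\oz(v)-\oz(v_\lambda)=\Theta_{\alpha-\alpha_\lambda}(v).
\end{equation}
The function $\alpha(0)-\alpha_\lambda(0)$ vanishes at $t=t_0$. By Proposition~\ref{prop:theta} and approximation, \eqref{eq:dilation} holds for every $v\in\fconvf$ with $v(o)=t_0$.

Let $\lambda\to0^+$. Then $v_\lambda\to h_{\partial v(o)}+t_0$. If $\alpha$ vanishes on $[R,\infty)$, then the integrand of $\Theta_{\alpha_\lambda}(v)$ vanishes for $|x|\geq\lambda R$, and by \eqref{eq:t_bound} it is bounded independently of $\lambda$. The sets $\{0<|x|<\lambda R\}$ decrease to the empty set, and $\RMA(v;\cdot)$ has finite total variation on them. Hence $\Theta_{\alpha_\lambda}(v)\to0$, and the claim follows from \eqref{eq:dilation}.
\end{proof}

\subsection{Kubota-type Formulas}
For $d=0$, the integral in Theorem~\ref{thm:class} can be expressed through the ordinary Monge--Amp\`ere measures $\MA_E(v|_E;\cdot)$ of the restrictions of $v$ to subspaces. This extends formulas from \cite{clm2,mm2} and is not needed later.

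\begin{proposition}
For $\alpha\in\cC_0(W)$ there are continuous, compactly supported, $W$-valued functions $F_j$ on $\{(s,u,E):s\geq0,\ E\in\Gr,\ u\in E\cap\sn\}$ such that
\[
\Theta_\alpha(v)=\sum_{j=1}^n\int_{\Gr}\int_{E\setminus\{o\}}F_j\Big(|x|,\frac{x}{|x|},E\Big)\d\MA_E(v|_E;x)\d E
\]
for every $v\in\fconvf$. Here and in the proof, $\dd E$ denotes invariant probability measures.
\end{proposition}
\begin{proof}
Define an operator on $M_j(u)$ by $(T_uP)(A)=\int_{\{E\ni u\}}P(\Pi_E)\det(A|_E)\d E$. Suppose that $P=\sum_i\lambda_i\det(\cdot|_{E_i})$ lies in its kernel. Since $\det(\Pi_{E_i}|_E)=\det(\Pi_E|_{E_i})$, we get
\[
0=\sum\nolimits_i\lambda_i(T_uP)(\Pi_{E_i})=\int_{\{E\ni u\}}P(\Pi_E)^2\d E.
\]
By Lemma~\ref{le:minors}(c), $T_u$ is invertible. Let $\alpha_j$ be the component of $\alpha$ of degree $j$ in $A$, and set
\[
F_j(s,u,E)=\frac{n\kappa_n}{j\kappa_j}\big(T_u^{-1}\alpha_j(s)(u;\cdot)\big)(\Pi_E).
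\]
For smooth $v$, the formula follows from polar coordinates in $E$ and the uniqueness of the invariant measure on pairs $u\in E$. If $\alpha$ vanishes near $0$, then both sides are continuous in $v$, because $\MA_E$ is weakly continuous and $\MA_E(v|_E;RB^n\cap E)\leq\kappa_jl^j$ for $l$ as in Lemma~\ref{le:mass}. In general, apply this to $\chi_\varepsilon\alpha$ and use dominated convergence.
\end{proof}

\section{Characterization}
\label{se:char}

\subsection{Retrieving the Densities}
Throughout this subsection, $\alpha$ is a density of $\oz\in\cV_d(W)$. We perturb support functions, on which all radial minors vanish.

\begin{lemma}
\label{le:linearization}
Let $K\in\Kp$ and $t\in\R$, and let $\psi_1,\ldots,\psi_m\in C^\infty(\Rn)$ vanish at $o$ together with their gradients. There is a polynomial $Q$ on $\R^m$ of degree at most $n+d$ such that $Q(\varepsilon)=\oz(h_K+t+\sum_i\varepsilon_i\psi_i)$ whenever $\sum_i\varepsilon_i\psi_i$ is convex, and
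\[
\frac{\partial Q}{\partial\varepsilon_i}(0)=\int_{\sn}\int_0^\infty\frac{\partial^2\psi_i(ru)}{\partial r^2}\,\alpha(r)_{K,t}(u)\d r\d u.
\]
\end{lemma}
\begin{proof}
Let $v=h_K+t+\sum_i\varepsilon_i\psi_i$. At $x=ru$ we have $r\,\Hess v(x)=\Hess h_K(u)+r\sum_i\varepsilon_i\Hess\psi_i(x)$, where $\Hess h_K(u)u=o$. By Lemma~\ref{le:minors}(b), the integrand in \eqref{eq:theta} is a polynomial in $\varepsilon$ of degree at most $n+d$ whose coefficients are $O(r^{1-n})$, and the coefficient of $\varepsilon_i$ is $r^{1-n}\langle\Hess\psi_i(x)u,u\rangle\,\alpha(r)_{K,t}(u)$. Let $Q$ be $\varphi_{\oz}(K,t)$ plus the integral of this polynomial. If $v$ is convex, then $\partial v(o)=K$ and $v(o)=t$, so Proposition~\ref{prop:origin} gives $Q(\varepsilon)=\oz(v)$.
\end{proof}

For $s>0$, an \textit{$s$-profile} is a smooth convex function $g$ on $\R$ that vanishes on $(-\infty,s]$ and for which $g''$ is a probability density supported in $[s,2s]$. For $r\geq0$ it satisfies
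\begin{equation}
\label{eq:profile}
0\leq g'(r)\leq1,\qquad0\leq g(r)\leq r,\qquad0\leq rg'(r)-g(r)=\int_0^r\rho\,g''(\rho)\d\rho\leq2s.
\end{equation}

\begin{proposition}
\label{prop:initial}
The first variation of $\varphi_{\oz}$ exists and equals $\alpha(0)$.
\end{proposition}
\begin{proof}
Let $K,L\in\Kp$ with $o\in\operatorname{int}L$, and let $g$ be a $1$-profile. The function $\psi_s=s\,g(h_L/s)$ is smooth and convex, vanishes near $o$, and tends to $h_L$ as $s\to0^+$. By Lemma~\ref{le:linearization}, $\oz(h_K+t+\varepsilon\psi_s)$ is a polynomial in $\varepsilon\geq0$ of degree at most $n+d$ with linear coefficient
\[
\int_{\sn}h_L(u)\int_1^2g''(\rho)\,\alpha\Big(\frac{s\rho}{h_L(u)}\Big)_{K,t}(u)\d\rho\d u.
\]
These polynomials converge pointwise to $\varphi_{\oz}(K+\varepsilon L,t)$, so their coefficients converge as well. This gives \eqref{eq:first_variation} with $a=\alpha(0)$.
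\end{proof}

The next estimate is the key to the classification. Its point is that the constant does not depend on $s$. For $f\in C^\infty(\sn)$, let $\|f\|_{C^2}$ be the maximum of the supremum norms of $f$, of its spherical gradient $\nabla_Sf$, and of the operator norm of its spherical Hessian $\nabla_S^2f$.

\begin{proposition}
\label{prop:estimate}
For $s\geq0$, $K\in\Kp$, $t\in\R$, and $f\in C^\infty(\sn)$,
\[
\Big|\int_{\sn}f(u)\,\alpha(s)_{K,t}(u)\d u\Big|\leq c\,\|f\|_{C^2}\sup\nolimits_w|\oz(h_K+t+w)|,
\]
where $w$ ranges over the convex $3$-Lipschitz functions with $w(o)=0$. In particular, a valuation has at most one density. If $\oz$ is supported in $RB^n$, then $\alpha(s)=0$ for $s>R$.
\end{proposition}
\begin{proof}
We may assume that $s>0$ and $\|f\|_{C^2}=1/6$. Let $g$ be an $s$-profile, and define
\[
\psi(ru)=g(r)f(u),\qquad q(ru)=g(r)+\sqrt{s^2+r^2}-s.
\]
Both functions are smooth on $\Rn$ and vanish at $o$ together with their gradients. We claim that $q\pm\psi$ are convex. The function $q$ is convex and $\psi$ vanishes on $sB^n$, so consider a point $ru$ with $r\geq s$. For $\xi=au+b$ with $a\in\R$ and $b\perp u$,
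\[
\langle\Hess\psi\,\xi,\xi\rangle=g''fa^2+2a\,\frac{rg'-g}{r^2}\langle\nabla_Sf,b\rangle+\frac{g}{r^2}\nabla_S^2f(b,b)+\frac{g'}{r}f|b|^2.
\]
By \eqref{eq:profile} and the inequality $4s|a||b|/r^2\leq2s^2a^2/r^3+2|b|^2/r$, we obtain
\[
|\langle\Hess\psi\,\xi,\xi\rangle|\leq\frac16\Big(g''a^2+\frac{2s^2a^2}{r^3}+\frac{4|b|^2}{r}\Big)\leq g''a^2+\frac{s^2a^2}{(s^2+r^2)^{3/2}}+\frac{|b|^2}{(s^2+r^2)^{1/2}}\leq\langle\Hess q\,\xi,\xi\rangle,
\]
where the second step uses $s^2+r^2\leq2r^2$. This proves the claim.

Furthermore, $|\nabla q|\leq2$ and $|\nabla\psi|\leq1$. Hence $w=\varepsilon_1q+\varepsilon_2\psi$ is convex and $3$-Lipschitz on the triangle $|\varepsilon_2|\leq\varepsilon_1\leq1$. The coefficients of a polynomial of degree at most $n+d$ are bounded by a constant times its supremum on this triangle. Lemma~\ref{le:linearization} therefore gives
\[
\Big|\int_{\sn}f(u)\int_s^{2s}g''(r)\,\alpha(r)_{K,t}(u)\d r\d u\Big|\leq c\sup\nolimits_w|\oz(h_K+t+w)|.
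\]
Letting $g''$ concentrate at $s$ proves the estimate. Uniqueness follows from the case $\oz=0$ and Lemma~\ref{le:determined}. If $\oz$ is supported in $RB^n$ and $s>R$, then the polynomial does not depend on $\varepsilon_2$. So the integral vanishes, and $\alpha(s)=0$ by the same lemma.
\end{proof}

\subsection{Reduction to Smooth Valuations}
Let $W_d$ be the space of homogeneous polynomials $F\colon\Rn\times\R\to W$ of degree $d$, on which $G$ acts by $(\vartheta F)(y,t)=\vartheta F(\vartheta^{-1}y,t)$. The \textit{leading term} of $\oz\in\cV_d(W)$ assigns to $v$ the homogeneous part of degree $d$ of $(y,t)\mapsto\oz(v+\ell_{y,t})$. By interpolation, its coefficients are fixed linear combinations of finitely many values $\oz(v+\ell_{y_i,t_i})$, so it is a continuous valuation. It is equivariant, and it does not change when an affine function is added to $v$. Thus it belongs to $\cV_0(W_d)$. For $d\geq1$ it vanishes exactly when $\oz\in\cV_{d-1}(W)$. In the same way, every $\varphi\in\cB_d(W)$ has a leading term in $\cB_0(W_d)$.

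\begin{theorem}
\label{thm:structure}
Every $\oz\in\cV_d(W)$ is the sum of an element of $\cE_d(W)$ and a valuation $\Theta_\beta$ with $\beta\in\cC_d(W)$ and $\beta(0)=0$. In particular, $\oz$ has a density. Moreover, every element of $\cV_0(W_d)$ is the leading term of an element of $\cV_d(W)$.
\end{theorem}
\begin{proof}
First let $d=0$. Take a sequence as in Theorem~\ref{thm:knoerr} and set
\[
\oz_k(v)=\int_G\vartheta\oI_{\tau_k}(v\circ\vartheta)\d\vartheta,
\]
where we integrate with respect to the Haar probability measure. By \eqref{eq:action}, $\oz_k\in\cE_0(W)$. Since $\oz$ is equivariant and $G$ is compact, $\oz_k\to\oz$ uniformly on compact sets, and all $\oz_k$ are supported in one ball $RB^n$. Let $\alpha_k$ be the density of $\oz_k$ from Proposition~\ref{prop:elementary}. By Proposition~\ref{prop:estimate}, it vanishes on $(R,\infty)$.

By Lemma~\ref{le:determined} and finite dimensionality, there are finitely many $f_i\in C^\infty(\sn)$ with $\|f_i\|_{C^2}=1$ and $K_i\in\Kp$ with $K_i\subseteq B^n$ such that $\|a\|=\max_i|\int_{\sn}f_i\,a_{K_i}\d u|$ is a norm on $\cA_0(W)$. The set $X$ of convex $4$-Lipschitz functions that vanish at $o$ is compact, and Proposition~\ref{prop:estimate} gives
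\[
\sup\nolimits_{s\geq0}\|\alpha_k(s)-\alpha_m(s)\|\leq c\sup\nolimits_{v\in X}|\oz_k(v)-\oz_m(v)|.
\]
Hence $\alpha_k$ converges uniformly to some $\alpha\in\cC_0(W)$. Lemma~\ref{le:mass} allows us to pass to the limit in \eqref{eq:density}, so $\alpha$ is a density of $\oz$.

The values at $0$ of the densities of elements of $\cE_0(W)$ form a linear subspace of $\cA_0(W)$. This subspace is closed and thus contains $\alpha(0)$. Choose $\tilde\oz\in\cE_0(W)$ whose density $\tilde\alpha$ satisfies $\tilde\alpha(0)=\alpha(0)$, and put $\beta=\alpha-\tilde\alpha$. The continuous map $\oz-\tilde\oz-\Theta_\beta$ is constant on $\fconvi$ by \eqref{eq:density}, and hence everywhere. Its value $w_0$ is fixed by $G$. This constant belongs to $\cE_0(W)$, since it equals $\oI_\tau$ for $\tau=\chi(x)\,w_0\d x_1\wedge\cdots\wedge\dd x_n$ with a radial $\chi\in C_c^\infty(\Rn)$ of integral $1$. This settles the case $d=0$ for every representation.

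Now let $d\geq1$. By the first part, any element of $\cV_0(W_d)$ has the form $\oI_\tau+\Theta_\beta$, where $\beta(0)=0$ and where $\tau$ and $\beta$ are equivariant, $W_d$-valued, and independent of $(y,t)$. Evaluating their values at the point $(y,t)$ produces an equivariant $W$-valued form $\hat\tau$ and a curve $\hat\beta\in\cC_d(W)$ with $\hat\beta(0)=0$. Then $\oI_{\hat\tau}\in\cE_d(W)$ and $\Theta_{\hat\beta}\in\cV_d(W)$. Adding $\ell_{y_0,t_0}$ to a smooth function replaces $(y,t)$ in the integrands by $(y+y_0,t+t_0)$ and changes nothing else. So the leading term of $\oI_{\hat\tau}+\Theta_{\hat\beta}$ is $\oI_\tau+\Theta_\beta$. This proves the last assertion. Applied to the leading term of $\oz\in\cV_d(W)$, it also gives $\oz-\oI_{\hat\tau}-\Theta_{\hat\beta}\in\cV_{d-1}(W)$, and the decomposition follows by induction on $d$. By Proposition~\ref{prop:elementary}, $\oz$ has a density.
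\end{proof}

\subsection{From Convex Bodies to Convex Functions}
The approximation in the next proof is of the kind used in \cite{alesker_functions}.

\begin{proposition}
\label{prop:surjective}
The space $\cB_d(W)$ has finite dimension, and the restriction map $\oz\mapsto\varphi_{\oz}$ from $\cV_d(W)$ to $\cB_d(W)$ is onto.
\end{proposition}
\begin{proof}
Let $d=0$. Suppose that $\oz\in\cV_0(W)$ vanishes at the zero function and that its density satisfies $\alpha(0)=0$. Then $\oz=\Theta_\alpha$ and $\varphi_{\oz}=0$ by \eqref{eq:density} and Proposition~\ref{prop:theta}. So the restriction map vanishes on a subspace of finite codimension. Its image therefore has finite dimension and is closed under pointwise convergence.

Choose $\chi\in C_c(\Rn)$ with $\chi(o)=1$. For $L\in\Kn$, the map $v\mapsto\int_{\Rn}\chi\d\MA(v+h_L;\cdot)$ is a continuous, dually epi-translation invariant valuation with value $V_n(K+L)$ at $h_K$. Given $\varphi\in\cB_0(W)$, Theorem~\ref{thm:alesker} thus provides continuous, dually epi-translation invariant, $W$-valued valuations $\oz_k$ with $\oz_k(h_K)\to\varphi(K)$ uniformly on bounded sets. Their averages over $G$ belong to $\cV_0(W)$, and the restrictions of these averages still converge to $\varphi$. Hence $\varphi$ lies in the image.

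Let $d\geq1$ and $\varphi\in\cB_d(W)$. The leading term of $\varphi$ is the restriction of an element of $\cV_0(W_d)$. By Theorem~\ref{thm:structure}, this element is the leading term of some $\oz\in\cV_d(W)$. Then $\varphi-\varphi_{\oz}\in\cB_{d-1}(W)$. Since also $\cB_d(W)/\cB_{d-1}(W)$ embeds into $\cB_0(W_d)$, both claims follow by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:existence} and Theorem~\ref{thm:class}}
Let $\varphi\in\cB_d(W)$. By Proposition~\ref{prop:surjective} and Theorem~\ref{thm:structure}, it is the restriction of some $\oz_0\in\cV_d(W)$ with a density $\alpha_0$. By Proposition~\ref{prop:initial}, $\delta\varphi$ exists and equals $\alpha_0(0)$. If $\alpha\in\cC_d(W)$ satisfies $\alpha(0)=\delta\varphi$, then Proposition~\ref{prop:origin} gives
\[
\varphi(\partial v(o),v(o))+\Theta_\alpha(v)=\oz_0(v)+\Theta_{\alpha-\alpha_0}(v),
\]
and the right side belongs to $\cV_d(W)$ by Proposition~\ref{prop:theta}.

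Next, suppose that a pair $(\varphi,\alpha)\in\cB_d(W)\times\cC_d(W)$ defines an element $\oz\in\cV_d(W)$ through \eqref{eq:main}. Since $\Theta_\alpha(h_K+t)=0$ for $K\in\Kp$, continuity gives $\varphi=\varphi_{\oz}$. Hence $\alpha$ is a density of $\oz$. Proposition~\ref{prop:initial} shows that $\alpha(0)=\delta\varphi$, which completes the proof of Theorem~\ref{thm:existence}. Proposition~\ref{prop:estimate} shows that $\oz$ determines $\alpha$, so the pair is unique.

Finally, every $\oz\in\cV_d(W)$ has a density $\alpha$ by Theorem~\ref{thm:structure}. Propositions~\ref{prop:origin} and~\ref{prop:initial} give \eqref{eq:main} with $\varphi=\varphi_{\oz}$ and $\alpha(0)=\delta\varphi$. This proves Theorem~\ref{thm:class}.\qed

\begin{remark}
\label{re:transitive}
Let $G\subseteq\On$ be closed but not transitive, and let $e\in\sn$. Then
\[
\oz(v)=\int_G\big(v(\vartheta e)-2v(2\vartheta e)+v(3\vartheta e)\big)\d\vartheta
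\]
is a continuous, dually epi-translation invariant, $G$-invariant valuation. Suppose that \eqref{eq:density} holds with a continuous, compactly supported family $\alpha(s)(u;\cdot)\in M(u)$. By homogeneity, only the part $\alpha_1(s,u)\langle Au,u\rangle$ of degree one contributes. By linearity, the identity then extends to the functions $ru\mapsto g(r)f(u)$ with $g\in C_c^\infty((0,\infty))$ and $f\in C^\infty(\sn)$. If $g(1)-2g(2)+g(3)=1$, it reads
\[
\int_Gf(\vartheta e)\d\vartheta=\int_{\sn}f(u)\int_0^\infty g''(r)\,\alpha_1(r,u)\d r\d u.
\]
This is impossible, because the orbit of $e$ is a submanifold of lower dimension and hence a null set.
\end{remark}

\section{Tensors and Moments}
\label{se:explicit}

\subsection{Proof of Theorem~\ref{thm:tensor}}
We identify $\cH_p$ with the harmonic homogeneous polynomials of degree $p$ in a variable $\xi\in\Rn$. Then $Y_p(u)$ is the harmonic part of $\langle u,\xi\rangle^p$, and the spherical Laplacian satisfies $\Delta_SY_p=-p(p+n-2)Y_p$. With $D$ the mixed discriminant, put
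\begin{align*}
b_j(u;A)&=Y_p(u)\,D(A[j],\Pi_{u^\perp}[n-j]),&&1\leq j\leq n,\\
c_j(u;A)&=D(A[j],\Hess h_p(u),\Pi_{u^\perp}[n-j-1]),&&1\leq j\leq n-1.
\end{align*}
The matrices other than $A$ annihilate $u$, so they are combinations of matrices $e\otimes e$ with $e\perp u$. Moreover, $D(A[j],e_1\otimes e_1,\ldots,e_{n-j}\otimes e_{n-j})$ is zero or a multiple of $\det(A|_E)$ with $E=\{e_1,\ldots,e_{n-j}\}^\perp$. Hence $b_j$ and $c_j$ lie in the part $\cA^j$ of $\cA_0(\cH_p)$ that has degree $j$ in $A$.

We use two standard facts (see \cite[Section 4]{clm3}). Integrals of functions in $C_c(\Rn)$ with respect to $\MA(v[j],v_1,\ldots,v_{n-j};\cdot)$ are continuous, dually epi-translation invariant valuations in $v$. On open sets where all entries are of class $C^2$, this measure has the mixed discriminant of the Hessians as its Lebesgue density. For smooth $v$ and $j\geq1$ it has no mass at $o$, since that mass is a mixed volume of subdifferentials, one of which is a point. So the integrals in Theorem~\ref{thm:tensor} belong to $\cV_0(\cH_p)$ and have the densities $\beta_jb_j$ and $\gamma_jc_j$.

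\medskip\noindent\textit{Step 1: $\dim\cA^j\leq2$, and $\dim\cA^j\leq1$ for $j\in\{1,n\}$.}
Fix $u$. By Lemma~\ref{le:minors}(c), an element $a\in\cA^j$ is determined by the polynomials $a(u;\Pi_E)$ with $u\in E\in\Gr$. Let $F=E\cap u^\perp$. By the assumption on $G$, the stabilizer of $(u,E)$ has the same orbits in $\Rn$ as $\operatorname{O}(F)\times\operatorname{O}(E^\perp)$. Indeed, for $n\geq4$ one of these two spaces has dimension at least two. Therefore
\begin{equation}
\label{eq:invariants}
a(u;\Pi_E)(\xi)=\sum_{i+2k+2m=p}\lambda_{k,m}\langle u,\xi\rangle^i\,|\Pi_F\xi|^{2k}\,|\xi|^{2m},
\end{equation}
where only $k=0$ is needed if $j\in\{1,n\}$. The coefficients do not depend on $E$, because the stabilizer of $u$ acts transitively on these subspaces.

Let $1<j<n$ and fix $\xi\notin\R u$. Choose orthonormal vectors $e_1,\ldots,e_j\in u^\perp$ with $e_1$ parallel to $\Pi_{u^\perp}\xi$, and let $F$ be spanned by $e_1\cos\theta+e_j\sin\theta$ and $e_2,\ldots,e_{j-1}$. Since $\det(\Pi_E|_{E'})=\langle w_E,w_{E'}\rangle^2$, the left side of \eqref{eq:invariants} is a trigonometric polynomial in $\theta$ of degree at most two. On the right side, $|\Pi_F\xi|^2=|\Pi_{u^\perp}\xi|^2\cos^2\theta$. So the terms with $k\geq2$ vanish.

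For every $j$, taking harmonic parts in \eqref{eq:invariants} removes the terms with $m\geq1$ and leaves the left side unchanged. Thus $a$ is determined by $\lambda_{0,0}$ and $\lambda_{1,0}$, and by $\lambda_{0,0}$ alone if $j\in\{1,n\}$.

\medskip\noindent\textit{Step 2: $c_j$ is a non-zero first variation.}
It is a first variation by Proposition~\ref{prop:initial}, applied with $\gamma_j(0)=1$. By invariance under $\operatorname{O}(u^\perp)$, its value at the identity matrix is a positive multiple of
\[
\operatorname{tr}\Hess h_p(u)=(\Delta_S+n-1)Y_p(u)=-(p-1)(p+n-1)Y_p(u)\neq0.
\]

\medskip\noindent\textit{Step 3: for $j\geq2$, $b_j$ is not a first variation.}
We have $\binom nj(b_j)_K=Y_p\,[\Hess h_K]_{j-1}$. Suppose that $\delta\varphi=\binom njb_j$. By McMullen's theorem \cite{mcmullen}, $\varphi(B^n+\varepsilon_1B^n+\varepsilon_2L)$ is a polynomial in $\varepsilon_1,\varepsilon_2\geq0$. Computing its mixed second derivative at $0$ from \eqref{eq:first_variation} in both orders gives
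\[
(j-1)\binom{n-1}{j-1}\int_{\sn}Y_p\,h_L\d u=\binom{n-2}{j-2}\int_{\sn}Y_p\,(\Delta_S+n-1)h_L\d u.
\]
Since $(j-1)\binom{n-1}{j-1}=(n-1)\binom{n-2}{j-2}$, this means that $\int_{\sn}h_L\,\Delta_SY_p\d u=0$ for all admissible $L$. This is a contradiction.

\medskip
The three steps show that $b_2,\ldots,b_n,c_1,\ldots,c_{n-1}$ form a basis of $\cA_0(\cH_p)$. If $\oz$ has the density $\alpha(s)(u;A)$ and $\lambda>0$, then $v\mapsto\oz(\lambda v)$ has the density $\alpha(s)(u;\lambda A)$. The space of first variations is therefore the sum of its intersections with the spaces $\cA^j$, and so it is spanned by $c_1,\ldots,c_{n-1}$. Hence the density of any $\oz\in\cV_0(\cH_p)$ is $\sum_{j\geq2}\beta_jb_j+\sum_{j\leq n-1}\gamma_jc_j$ with unique $\beta_j,\gamma_j\in C_c([0,\infty))$, and $\beta_j(0)=0$. As $G$ fixes no non-zero vector of $\cH_p$, the valuation $\oz$ vanishes on affine functions. The representation now follows from \eqref{eq:density} and continuity.\qed

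\begin{remark}
For $p=1$ and $G$ as in Theorem~\ref{thm:known}, the stabilizer of $(u,E)$ fixes only the multiples of $u$, so $\cA^j$ is spanned by $b_j$. Also $\cB_0(\Rn)=\{0\}$ by \cite{hadwiger_schneider}. Theorem~\ref{thm:class} then says that $\cV_0(\Rn)$ consists of the maps $v\mapsto\sum_{j=1}^n\int_{\Rn}\beta_j(|x|)\frac{x}{|x|}\d\MA_j(v;x)$ with $\beta_j(0)=0$. This is the vectorial Hadwiger theorem in the form of \cite[Theorem 4]{mm2}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:moments}}
Let $\omega_j$ be the coefficient of $\lambda^j$ in $(\dd x_1+\lambda\d y_1)\wedge\cdots\wedge(\dd x_n+\lambda\d y_n)$. It pulls back to $[\Hess v]_j\d x$. If $\zeta\in C_c([0,\infty))$, then Lemma~\ref{le:graph} with $\tau=\zeta(|x|)\,y\,\omega_j$ provides the extension. This covers $j=n$.

Let $j<n$ and $\zeta\in D_j^n$, so that $\zeta(|\cdot|)$ is integrable on $\Rn$. After subtracting a function in $C_c((0,\infty))$, we may assume that $\rho(r)=\int_r^\infty s^{n-j-1}\zeta(s)\d s$ tends to $0$ as $r\to0^+$. The substitution $x=ru$ gives
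\[
y\,\omega_j=r^{n-j}\mu+r^{n-j-1}\d r\wedge\nu
\]
with fixed forms $\mu\in\Omega^n$ and $\nu\in\Omega^{n-1}$, where now $W=\Rn$ and $d=1$. Apply Proposition~\ref{prop:parts} to $\tau_0(r)=r^{n-j}\zeta(r)\mu$ and $\sigma(r)=\rho(r)\nu$, which both vanish at $r=0$. It gives $\om^*_{j,\zeta}=\Theta_\alpha$ on $\fconvi$ with $\alpha(0)=0$, and Proposition~\ref{prop:theta} provides the extension.

The map $\om_0^*$ is a continuous valuation because $v\vee w+v\wedge w=v+w$. All these operators are equivariant, and by continuity
\[
\om_0^*(v+\ell_{y,t})=\om_0^*(v)+y,\qquad\om^*_{j,\zeta}(v+\ell_{y,t})=\om^*_{j,\zeta}(v)+\oV^*_{j,\zeta}(v)\,y.
\]
Hence the sums in the theorem have the required properties. Conversely, let $\oz$ have these properties. Then $\oz\in\cV_1(\Rn)$ has the leading term $(y,t)\mapsto\oz^0(v)\,y$, so $\oz^0\in\cV_0(\R)$. By Theorem~\ref{thm:known}, $\oz^0=c+\sum_j\oV^*_{j,\zeta_j}$ with unique $c$ and $\zeta_j\in D_j^n$. The difference $\oz-c\om_0^*-\sum_j\om^*_{j,\zeta_j}$ belongs to $\cV_0(\Rn)$. By the same theorem, it equals $\sum_j\ot^*_{j,\xi_j}$ with unique $\xi_j\in T_j^n$.\qed

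\end{document}
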